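\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title[Scaling profiles by monotonicity]{Self-similar solutions to Smoluchowski's coagulation equation with inverse power law kernels: a proof by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short and self-contained proof is given of Lauren\c{c}ot's theorem that Smoluchowski's coagulation equation with kernel $2(xy)^{-\alpha}$, $\alpha>0$, has exactly one scaling profile of given mass. Both uniqueness and existence are deduced from the monotonicity of a single map.
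\end{abstract}

\section{Introduction}

When particles grow by binary mergers, their density $f(t,x)$ at time $t$ and size $x>0$ is commonly modelled by Smoluchowski's equation \cite{Smol}
\[
\partial_t f = Q(f), \quad Q(f)(x) := \frac12\int_0^x K(y,x-y)f(y)f(x-y)\rd y - f(x)\int_0^\infty K(x,y)f(y)\rd y,
\]
where $K(x,y)$ is the rate at which the sizes $x$ and $y$ coalesce. If $K$ is homogeneous of degree $\lambda<1$, the \textsl{dynamical scaling hypothesis} \cite{vDE} predicts that $f$ approaches a mass-conserving self-similar solution $\sigma(t)^{-2}\varphi(x/\sigma(t))$. Here $\sigma'=w\sigma^\lambda$ for some $w>0$, and the profile $\varphi$ solves
\begin{equation}
w\left(x\varphi'(x)+2\varphi(x)\right)+Q(\varphi)(x)=0, \qquad x>0. \label{a1}
\end{equation}

Profiles have been constructed for large classes of kernels \cite{BLL,EMRR,FL}, but much less is known about their uniqueness. It holds for the constant kernel \cite{MP} and for small perturbations of it \cite{CT,NTV,Thr}. For kernels $x^\mu y^\nu+x^\nu y^\mu$, it is obtained in \cite{CM} when further quantities are prescribed besides the mass. This note concerns the kernels
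\begin{equation}
K(x,y)=2(xy)^{-\alpha}, \qquad \alpha>0, \label{a2}
\end{equation}
for which Lauren\c{c}ot \cite[Theorem~1]{Lau} established the following result.

\begin{theorem}\label{thm}
Let $\alpha$, $w$, and $\varrho$ be positive and let $K$ be given by \eqref{a2}. Then \eqref{a1} has exactly one non-negative solution $\varphi$ such that
\[
\varphi\in \mathcal{C}^1(0,\infty)\cap\bigcap_{m\in\mathbb{R}}L^1(0,\infty,x^m\mathrm{d}x), \qquad \int_0^\infty x\varphi(x)\rd x=\varrho.
\]
\end{theorem}

To our knowledge, the proof in \cite{Lau} is the only one available. It derives an integrodifferential equation for the tail integral of $h:=x^{-\alpha}\varphi$, linearizes the difference of two such equations, performs an $L^1$ estimate, and analyses the case of equality in that estimate. Existence is imported from \cite{BLL}, where the methods of \cite{EMRR,FL} are adapted, and regularity is imported from \cite{CM}.

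None of these steps is needed here. We take as unknown the logarithmic derivative $u$ of $x\mapsto\int_0^x yh(y)\rd y$. Equation \eqref{a1} then becomes $u=\cT u$, and the key observation is that $\cT$ is \emph{order-preserving}. The maximum of two solutions is therefore a subsolution, and a moment identity forces it to coincide with both. Existence follows by iterating $\cT$ from an explicit subsolution. Only elementary integration theory is used.

We keep from \cite{Lau} the function $h$, its normalization by scaling, the value of its moment of order $\alpha$, and the use of this moment to identify two ordered distribution functions. The flux form \eqref{b7} of \eqref{a1} is standard \cite{vDE,FL}. In reliability theory $u$ is called a reversed hazard rate, and the first inequality in Lemma~\ref{lemmon} is a case of a known property of the associated stochastic order \cite{Cap}, \cite[Section~1.B]{SS}; we include its proof. Taking maxima of subsolutions and iterating monotone maps are classical devices \cite{Ama}. An iteration started from a supersolution also appears, combined with Schauder's theorem, in the study of a different coagulation model in \cite{HLN}.

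For non-negative functions on $(0,\infty)$ we write
\[
M_m(f):=\int_0^\infty x^mf(x)\rd x\in[0,\infty], \qquad f*g(x):=\int_0^x f(y)g(x-y)\rd y,
\]
and inequalities between functions are meant at every point. Since $Q$ is quadratic, replacing $\varphi$ by $2\varphi/w$ reduces Theorem~\ref{thm} to the case $w=2$. We assume \eqref{a2} and $w=2$ in the sequel.

\section{Scaling Profiles}

\begin{definition}
A scaling profile is a non-negative solution $\varphi\in\mathcal{C}^1(0,\infty)$ to \eqref{a1} with $M_m(\varphi)<\infty$ for all $m\in\mathbb{R}$. It is normalized if $M_{-\alpha}(\varphi)=1$.
\end{definition}

Let $h$ be a probability density on $(0,\infty)$, and put $g(x):=xh(x)$ and $G(x):=\int_0^x g(y)\rd y$. Since $x(h*h)=2\,g*h$, equation \eqref{a1} for $\varphi=x^\alpha h$ reads, after multiplication by $x/2$,
\begin{equation}
(x^{2+\alpha}h)'=g-g*h. \label{b1}
\end{equation}
The primitive of the right-hand side is the mass flux
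\begin{equation}
J[h](x):=\int_0^x(g-g*h)\rd y=G(x)-G*h(x)=\iint_{y\le x<y+z}yh(y)h(z)\rd y\rd z. \label{b2}
\end{equation}
By Tonelli's theorem, for $m\in\mathbb{R}$,
\begin{equation}
M_{m-2}(J[h])=\int_0^\infty\!\!\int_0^\infty \left(y\int_y^{y+z}x^{m-2}\rd x\right)h(y)h(z)\rd y\rd z. \label{b3}
\end{equation}
For $m=0$ the bracket equals $z/(y+z)$, so that $M_{-2}(J[h])=1/2$ by symmetry.

We now introduce the new unknown. Let $\cU$ be the set of measurable functions $u$ on $(0,\infty)$ such that $0\le u(x)\le x^{-1-\alpha}$ and $Z_u<\infty$, where
\[
G_u(x):=\exp\left(-\int_x^\infty u(y)\rd y\right), \qquad Z_u:=\int_0^\infty\frac{G_u(z)}{z^2}\rd z>0.
\]
As $Z_u$ decreases when $u$ increases, any measurable function lying between an element of $\cU$ and $x^{-1-\alpha}$ belongs to $\cU$. For $u\in\cU$ we define
\[
h_u(x):=\frac{u(x)G_u(x)}{xZ_u}, \quad F_u(x):=\int_0^xh_u(y)\rd y, \quad \cT u(x):=\frac{1}{x^{1+\alpha}}\left(1-\frac{G_u*h_u(x)}{G_u(x)}\right).
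\]

\begin{lemma}\label{lembasic}
Let $u\in\cU$. Then $h_u$ is a probability density, $0\le\cT u\le x^{-1-\alpha}$, and
\begin{align}
Z_uF_u(x)&=\int_0^\infty\frac{G_u(\min\{x,z\})}{z^2}\rd z, \label{b4}\\
J[h_u]-x^{2+\alpha}h_u&=Z_u^{-1}x^{1+\alpha}G_u\,(\cT u-u). \label{b5}
\end{align}
Moreover,
\begin{equation}
M_\alpha(h_u)\le\tfrac12 \;\text{ if }\; u\le\cT u, \qquad M_\alpha(h_u)=\tfrac12 \;\text{ if }\; u=\cT u. \label{b6}
\end{equation}
\end{lemma}

\begin{proof}
The function $G_u$ is non-decreasing, and $G_u(0+)=0$ because $Z_u<\infty$. Since $G_u'=uG_u$ a.e., we have $G_u(x)=Z_u\int_0^xyh_u(y)\rd y$. Tonelli's theorem then gives \eqref{b4}, and letting $x\to\infty$ shows that $M_0(h_u)=1$. Hence $0\le G_u*h_u\le G_u$, which gives the bounds on $\cT u$. Next, \eqref{b5} follows from \eqref{b2} with $G=G_u/Z_u$. Integrating \eqref{b5} against $x^{-2}$ and using $M_{-2}(J[h_u])=1/2$, we obtain \eqref{b6}.
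\end{proof}

\begin{lemma}\label{lemfix}
If $\varphi$ is a normalized scaling profile, then $\varphi=x^\alpha h_u$ for some $u\in\cU$ with $u=\cT u$.
\end{lemma}

\begin{proof}
Let $h:=x^{-\alpha}\varphi$. The right-hand side of \eqref{b1} is integrable, so $x^2\varphi(x)$ has a limit as $x\to0$. This limit is zero because $\varphi$ is integrable. Therefore
\begin{equation}
x^{2+\alpha}h=J[h]. \label{b7}
\end{equation}
By \eqref{b2} and \eqref{b7}, $G'\le x^{-1-\alpha}G$, that is, $G(x)\exp(x^{-\alpha}/\alpha)$ is non-increasing. Since $G$ is positive for large $x$, it is positive everywhere, and $u:=G'/G$ satisfies $0\le u\le x^{-1-\alpha}$. We have $G_u=G/M_1(h)$ and, by Tonelli's theorem, $Z_u=1/M_1(h)$. Thus $u\in\cU$ and $h_u=h$. Finally, $u=\cT u$ by \eqref{b5} and \eqref{b7}.
\end{proof}

\section{Uniqueness}

Both halves of Theorem~\ref{thm} rest on the next lemma.

\begin{lemma}\label{lemmon}
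If $u,v\in\cU$ and $u\le v$, then $F_u\ge F_v$ and $\cT u\le\cT v$.
\end{lemma}

\begin{proof}
Fix $x>0$ and set $R_u(z):=G_u(z)/G_u(x)=\exp\left(\int_x^zu(y)\rd y\right)$. Then
\[
R_u\ge R_v \;\text{ on }\; (0,x), \qquad 1\le R_u\le R_v \;\text{ on }\; (x,\infty).
\]
By \eqref{b4} and the definition of $Z_u$,
\[
\frac{1}{F_u(x)}-1=\frac{\int_x^\infty(R_u(z)-1)z^{-2}\rd z}{x^{-1}+\int_0^xR_u(z)z^{-2}\rd z}.
\]
When $u$ is replaced by $v$, the numerator does not decrease and the denominator does not increase. Hence $F_u\ge F_v$. Using first $R_u\ge R_v$ on $(0,x)$, and then $F_u\ge F_v$ and $G_v'\ge0$, we obtain
\[
\frac{G_u*h_u(x)}{G_u(x)}\ge\frac{G_v*h_u(x)}{G_v(x)}=\frac{G_v'*F_u(x)}{G_v(x)}\ge\frac{G_v'*F_v(x)}{G_v(x)}=\frac{G_v*h_v(x)}{G_v(x)},
\]
where the equalities are integrations by parts. This is $\cT u(x)\le\cT v(x)$.
\end{proof}

\begin{proposition}\label{propuniq}
There is at most one normalized scaling profile.
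\end{proposition}

\begin{proof}
By Lemma~\ref{lemfix}, two such profiles have the form $x^\alpha h_{u_i}$ with $u_i=\cT u_i\in\cU$, $i=1,2$. Let $u:=\max\{u_1,u_2\}\in\cU$. Lemma~\ref{lemmon} gives $F_{u_i}\ge F_u$ and $u_i=\cT u_i\le\cT u$ for $i=1,2$, so that $u\le\cT u$. By Tonelli's theorem and \eqref{b6},
\[
0\le\alpha\int_0^\infty x^{\alpha-1}(F_{u_i}-F_u)\rd x=M_\alpha(h_u)-M_\alpha(h_{u_i})\le\frac12-\frac12=0.
\]
The continuous functions $F_{u_1}$, $F_u$, and $F_{u_2}$ thus coincide, and so do the two profiles.
\end{proof}

\section{Existence}

\begin{proposition}\label{propex}
There is a normalized scaling profile.
\end{proposition}

\begin{proof}
Let $b:=3^{-1/\alpha}$ and $u_0(x):=(2/x)\mathbf{1}_{(0,b)}(x)$. Then $G_{u_0}(x)=\min\{1,x/b\}^2$, $u_0\in\cU$, and $h_{u_0}=b^{-1}\mathbf{1}_{(0,b)}$. For $x<b$ we compute
\begin{equation}
\cT u_0(x)=\frac{1}{x^{1+\alpha}}\left(1-\frac{x}{3b}\right)\ge\frac{2}{3x^{1+\alpha}}\ge\frac2x, \label{d1}
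\end{equation}
so that $u_0\le\cT u_0$ on $(0,\infty)$. By induction and Lemmas~\ref{lembasic} and~\ref{lemmon}, $u_{n+1}:=\cT u_n$ defines a non-decreasing sequence in $\cU$. It converges pointwise to some $u\in\cU$. Then $G_{u_n}\downarrow G_u$, $Z_{u_n}\downarrow Z_u>0$, and $h_{u_n}\to h:=h_u$ pointwise. By \eqref{d1}, there is $C>0$ such that
\begin{equation}
h_{u_n}(x)\le\frac{G_{u_1}(x)}{Z_u\,x^{2+\alpha}}\le\frac{C}{x^{2+\alpha}}\exp\left(-\frac{2}{3\alpha x^\alpha}\right), \qquad x>0,\ n\ge1. \label{d2}
\end{equation}
Dominated convergence now gives $u=\cT u$, and $h$ solves \eqref{b7} by \eqref{b5}.

The bound \eqref{d2} also holds for $h$, so $M_m(h)<\infty$ for all $m\le1$. For $m\ge1$ the bracket in \eqref{b3} is at most $(y+z)^m\le2^{m-1}(y^m+z^m)$, and \eqref{b7} yields $M_{m+\alpha}(h)\le2^mM_m(h)$. By induction, all moments of $h$ are finite.

Finally, $g=xh$ is bounded by \eqref{d2} and $h$ is integrable, so $g*h$ is continuous. The identity $x^{2+\alpha}h(x)=\int_0^x(g-g*h)\rd y$ shows first that $h$ is continuous on $(0,\infty)$, and then that $h\in\mathcal{C}^1(0,\infty)$ and solves \eqref{b1}. Hence $x^\alpha h$ is a normalized scaling profile.
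\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $\Phi$ be the unique normalized scaling profile provided by Propositions~\ref{propuniq} and~\ref{propex}. If $\varphi$ is a scaling profile and $a>0$, a change of variables shows that $\varphi_a(x):=a^{1-2\alpha}\varphi(ax)$ is again one, with $M_m(\varphi_a)=a^{-m-2\alpha}M_m(\varphi)$. If $\varphi\ne0$, the choice $a=M_{-\alpha}(\varphi)^{1/\alpha}$ makes $\varphi_a$ normalized, whence $\varphi=\Phi_{1/a}$. The non-zero scaling profiles are therefore exactly the functions $\Phi_a$, $a>0$. Their mass $a^{-1-2\alpha}M_1(\Phi)$ equals $\varrho$ for exactly one value of $a$.
\end{proof}

\end{document}
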